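\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage{hyperref}

\newcommand{\cat}{\mathscr{C}}
\newcommand{\I}{\mathcal I}
\newcommand{\kk}{\Bbbk}
\newcommand{\mt}{\mathsf t}
\newcommand{\unit}{\mathds{1}}
\newcommand{\dd}{{\widetilde d}}
\newcommand{\OG}{{\mathbf O_G}}
\newcommand{\Kuni}{\mathcal K}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\lev}{\overleftarrow{\operatorname{ev}}}
\newcommand{\rcoev}{\overrightarrow{\operatorname{coev}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The chromatic invariant and flipped splittings]{The Chromatic Invariant and Flipped Heegaard Splittings}
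\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the scalar which Costantino, Geer, Patureau-Mirand and Turaev assign to a Heegaard diagram is an invariant of the 3-manifold. By evaluating one graph on the product of a punctured Heegaard surface with an interval, we show that the two handlebodies can be interchanged. This removes the need to compare colorings of the red circles or to slide these circles over one another.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Quantum topology produces invariants of 3-manifolds by pairing algebraic data with a combinatorial presentation of the manifold. Turaev and Viro \cite{TV} worked with triangulations, and Kuperberg \cite{Ku} with Heegaard diagrams. Costantino, Geer, Patureau-Mirand and Turaev \cite{CGPT} found a common generalization $\Kuni_\cat$, now called the chromatic invariant. It treats the two sets of circles in a Heegaard diagram differently. The $\beta$-circles, drawn in red, are turned into a colored graph, and this graph is evaluated by cutting along the $\alpha$-circles.

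The proof of invariance in \cite{CGPT} has three stages. An invariant of graphs on handlebodies is built by induction on the genus. A second induction compares, case by case, the ways of coloring red circles. Finally, slides over red circles are decomposed into digging and capping moves. For the ideal of projective objects, Costantino, Geer, Patureau-Mirand and Virelizier \cite{CGPV} recover $\Kuni_\cat$ from a non-compact TQFT, which they construct from Juh\'asz's presentation of cobordisms \cite{Ju}. The recent extensions of $\Kuni_\cat$ in \cite{RW,BCG} take the first two stages of \cite{CGPT} as input.

Here the first stage is reduced to the identity $\Tr(ab)=\Tr(ba)$, and the other two are replaced by one observation. Let $\Sigma_0$ be the Heegaard surface minus a disc. Color the $\beta$-circles on the top of the handlebody $\Sigma_0\times[0,1]$ and the $\alpha$-circles on its bottom. Each colored circle cancels against a vertical disc. Cancelling the $\alpha$-circles leaves the scalar to be studied. Cancelling the $\beta$-circles instead leaves an expression in which neither these circles nor their coloring appears. So the scalar depends only on the splitting, and stabilization is one more cancellation.

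The definitions below are those of \cite{CGPT}. Lemmas \ref{L:chrom} and \ref{L:cancel} are versions of Lemmas 5.6 and 5.7 there, and we prove them in full. The surface $\partial(\Sigma_0\times[0,1])$ is the well-known common stabilization of a Heegaard splitting and its flip, see \cite[Section 2]{HTT}. Pairing graphs across a product, and reading a solid torus as a trace, are familiar ideas in TQFT, see for example \cite{Wal}. What appears to be new is the use of the flip to prove invariance. Beyond the graphical calculus and elementary topology, we quote only the invariant of spherical graphs of \cite{GPV} and the classical theorems of Reidemeister and Singer, all of which are also used in \cite{CGPT}.

\section{Main results and an open problem}

\subsection{The invariant $F'$}
Throughout, $\cat$ is a pivotal $\kk$-category and $\mt$ is a non-degenerate m-trace on an arbitrary ideal $\I$ of $\cat$ (see Section \ref{S:Alg}). For $P\in\I$, choose bases $\{x_i\}$ of $\Hom_\cat(\unit,P)$ and $\{y_i\}$ of $\Hom_\cat(P,\unit)$ with $\mt_P(x_iy_j)=\delta_{ij}$, and put
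$$\Omega_P=\sum_i x_i\otimes_\kk y_i,\qquad \Lambda_P=\sum_i x_iy_i\in\End_\cat(P).$$
Neither depends on the bases. If $\unit\notin\I$, we put $\Omega_\unit=0$.

A \emph{blue graph} on an oriented surface is a ribbon graph with at least one edge, whose edges are colored by objects of $\I$ and whose coupons are colored by morphisms. On the 2-sphere, $\mt$ gives an invariant $F'$ of blue graphs.

Let $\gamma$ be a circle transverse to a blue graph $\Gamma$; in particular, it misses the coupons. Give $\gamma$ a base point and a coorientation. Let $P$ be the tensor product of the colors met along $\gamma$, dualized at the negative crossings, so that $P\in\I$ or $P=\unit$. To \emph{cut along $\gamma$}, we open the surface along $\gamma$, cap it with two discs, and attach the loose strands to a coupon $y_i$ on the negative side and a coupon $x_i$ on the positive side. We then sum over the terms of $\Omega_P$.

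Handlebodies are connected and oriented. A \emph{meridian system} of a handlebody $H$ of genus $g$ consists of $g$ circles in $\partial H$ bounding disjoint discs which cut $H$ into a ball.

\begin{theorem}\label{T:hb}
Let $\Gamma$ be a blue graph on $\partial H$. Cut along a meridian system transverse to $\Gamma$ and apply $F'$ to the resulting sum of spherical graphs. The scalar $F'(H,\Gamma)$ so obtained is independent of all choices.
\end{theorem}

\subsection{The invariant $\Kuni$}
From now on $G$ is a \emph{generator} of $\I$. This means that $G\in\I$ and that every $P\in\I$ admits a finite decomposition
\begin{equation}\label{E:gen}
\Id_P=\sum_j f_jg_j,\qquad f_j:G\to P,\quad g_j:P\to G.
\end{equation}
For $X,P\in\I$ and $e\in\End_\cat(G\otimes P)$, define an endomorphism of $X\otimes P$ by
\begin{equation}\label{E:EX}
E_X(e)=(\Id_X\otimes\lev_G\otimes\Id_P)(\Lambda_{X\otimes G^*}\otimes e)(\Id_X\otimes\rcoev_G\otimes\Id_P).
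\end{equation}
We assume given a \emph{chromatic morphism}, that is, an endomorphism $\dd$ of $G\otimes G$ with $E_G(\dd)=\Id_{G\otimes G}$. Any decomposition \eqref{E:gen} yields a morphism
$$\dd_P=\sum_j(\Id_G\otimes f_j)\,\dd\,(\Id_G\otimes g_j)\in\End_\cat(G\otimes P).$$

\begin{definition}
Consider a blue graph $\Gamma$ and a finite set of disjoint \emph{red} circles in its complement. To \emph{make a red circle $c$ blue}, choose an embedded path from an edge of $\Gamma$ to $c$ whose interior avoids $\Gamma$ and the red circles. Pull a thin finger of the edge along this path. Orient $c$ so that the fingertip lies on its right, color $c$ by $G$, and join $c$ to the fingertip by a coupon $\dd_P$. Here $P$ is the color of the edge or its dual, according to the direction of the fingertip.

A \emph{resolution} is a blue graph obtained by making all the red circles blue, one at a time. The order, the paths and the decompositions \eqref{E:gen} are arbitrary.
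\end{definition}

Resolutions exist on any connected surface. Fix $h\in\End_\cat(G)$, and let $\OG$ be a small $G$-colored circle carrying one coupon $h$. (In \cite{CGPT} one takes $\mt_G(h)=1$; we do not need this.)

Let $M=H_\alpha\cup_\Sigma H_\beta$ be a Heegaard splitting of a closed connected oriented 3-manifold, and let $\alpha$ and $\beta$ be meridian systems of $H_\alpha$ and $H_\beta$. Both handlebodies are oriented by $M$. The graph $\OG$ together with the red circles $\beta$, drawn on $\partial H_\alpha$, is a \emph{bichrome diagram} for $M$. Interchanging the handlebodies gives a second bichrome diagram, $(\OG,\alpha)$ on $\partial H_\beta$.

\begin{theorem}\label{T:flip}
If $A$ is any resolution of $(\OG,\beta)$ on $\partial H_\alpha$ and $B$ is any resolution of $(\OG,\alpha)$ on $\partial H_\beta$, then
$$F'(H_\alpha,A)=F'(H_\beta,B).$$
\end{theorem}

From this we deduce the main theorem of \cite{CGPT}.

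\begin{theorem}[{\cite[Theorem 2.4]{CGPT}}]\label{T:main}
The scalar $\Kuni_\cat(M)=F'(H_\alpha,A)$ is independent of the bichrome diagram and of its resolution $A$. It depends only on the orientation preserving diffeomorphism class of $M$.
\end{theorem}

This is the scalar of \cite{CGPT}, where a bichrome diagram is likewise evaluated by making its red circles blue and cutting. Only circles meeting the graph are cut there, but an isotopy of the graph always arranges this.

Theorem \ref{T:main} includes the statement that the value of a bichrome diagram is well defined. Its proof is complete at the end of Section \ref{S:3man}. In Section \ref{S:gen}, which is not needed for that proof, we treat arbitrary bichrome graphs by the same method.

\subsection{An open problem}
We consider closed manifolds only. It would be interesting to know whether a flip argument can also replace Juh\'asz's presentation in the construction of the TQFT of \cite{CGPV}.

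\section{The algebraic setup}\label{S:Alg}

\subsection{Ideals and m-traces}
Let $\kk$ be a field. A \emph{pivotal $\kk$-category} is a strict $\kk$-linear pivotal monoidal category with $\End_\cat(\unit)=\kk$. Two of its duality morphisms appear in \eqref{E:EX}, namely $\lev_G:G^*\otimes G\to\unit$ and $\rcoev_G:\unit\to G^*\otimes G$.

An \emph{ideal} $\I$ is a full subcategory closed under retracts and under tensoring on either side with any object. It is closed under duals, since $P^*$ is a retract of $P^*\otimes P\otimes P^*$. An \emph{m-trace} is a family of linear forms $\mt_P:\End_\cat(P)\to\kk$, for $P\in\I$, such that $\mt_P(gf)=\mt_Q(fg)$ for $f:P\to Q$ and $g:Q\to P$ in $\I$, and such that $\mt_{P\otimes V}$ and $\mt_{V\otimes P}$ are the composites of $\mt_P$ with the right and left partial traces over $V\in\cat$. It is \emph{non-degenerate} if, for each $P\in\I$, the form $(x,y)\mapsto\mt_P(xy)$ is a perfect pairing between the finite dimensional spaces $\Hom_\cat(\unit,P)$ and $\Hom_\cat(P,\unit)$.

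\subsection{Invariants of colored ribbon graphs}
By the Penrose calculus, a colored ribbon graph in a disc represents a morphism of $\cat$. By \cite{GPV}, opening a spherical blue graph at an edge and taking the m-trace of the resulting endomorphism defines an invariant $F'$ under orientation preserving diffeomorphisms. The partial trace properties allow several edges to be opened at once, and we use $F'$ in the following form. If a circle divides the sphere into two discs in which $\Gamma$ represents $x:\unit\to P$ and $y:P\to\unit$, with $P\in\I$, then
\begin{equation}\label{E:sphere}
F'(\Gamma)=\mt_P(xy).
\end{equation}

It follows that cutting along a circle does not depend on its base point or coorientation. Indeed, changing these only rotates the two new coupons. Since $\mt_P(xy)$ is the value of the spherical graph formed by joining the coupons $x$ and $y$, such rotations carry dual bases to dual bases.

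\subsection{The chromatic identity}
\begin{lemma}\label{L:chrom}
For all $X,P\in\I$ we have $E_X(\dd_P)=\Id_{X\otimes P}$.
\end{lemma}
\begin{proof}
Let $\phi:Q\to R$ be a morphism in $\I$, and write $\Omega_Q=\sum x_i\otimes y_i$ and $\Omega_R=\sum x'_j\otimes y'_j$. Pair the tensors $\sum\phi x_i\otimes y_i$ and $\sum x'_j\otimes y'_j\phi$ with arbitrary $y:R\to\unit$ and $x:\unit\to Q$. The results are $\mt_R(\phi xy)$ and $\mt_Q(xy\phi)$, which are equal. So the tensors are equal, and $\phi\Lambda_Q=\Lambda_R\phi$.

By the definition of $\dd_P$ we have $E_G(\dd_P)=\sum_j\Id_G\otimes f_jg_j=\Id_{G\otimes P}$. For any $f:G\to X$, the previous paragraph with $\phi=f\otimes\Id_{G^*}$ gives
$$E_X(\dd_P)(f\otimes\Id_P)=(f\otimes\Id_P)E_G(\dd_P)=f\otimes\Id_P.$$
This suffices, because $\Id_X$ is a sum of morphisms factoring through $G$.
\end{proof}

\section{Proof of Theorem \ref{T:hb}}

\subsection{Preliminaries}
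Any two meridian systems of a handlebody are related by isotopies and handle slides (\cite{Si}, see also \cite{Waj}). Call two meridian systems \emph{adjacent} if one is obtained from the other by exchanging a single circle for a circle disjoint from the whole system. A handle slide is such an exchange. An isotopy breaks into finitely many steps in which the circles move inside disjoint annuli. In such a step, we can exchange each circle for a boundary component of its annulus, and then exchange that component for the new position of the circle.

Thus any two meridian systems transverse to $\Gamma$ are joined by a finite chain of adjacent ones. After perturbing the intermediate circles and shrinking the coupons, the whole chain is transverse to $\Gamma$.

\subsection{Proof of Theorem \ref{T:hb}}
It is enough to compare two adjacent systems. Cutting along their common circles leaves a sum of blue graphs on a torus, and we treat each term separately. The two remaining circles $\gamma,\gamma'$ are disjoint and non-separating, so they divide the torus into two annuli. Coorient them in the same direction, and let $P$ and $Q$ be the objects read along them.

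Fill the boundary circle $\gamma$ of the annulus leading from $\gamma$ to $\gamma'$ with a disc containing a coupon $x:\unit\to P$. We get a graph in a disc, which represents a morphism $a(x):\unit\to Q$. In this way the two annuli define linear maps
$$a:\Hom_\cat(\unit,P)\to\Hom_\cat(\unit,Q),\qquad b:\Hom_\cat(\unit,Q)\to\Hom_\cat(\unit,P).$$
If $P\in\I$, then by \eqref{E:sphere} cutting along $\gamma$ gives
$$\sum_i\mt_P\big(b(a(x_i))\,y_i\big)=\Tr(ba).$$
Otherwise $P=\unit\notin\I$, and cutting gives $0$, which again equals $\Tr(ba)$. Indeed, $b(a(\Id_\unit))$ is represented by a planar blue graph, so it factors through an object of $\I$. Were it non-zero, $\unit$ would be a retract of that object.

In the same way, cutting along $\gamma'$ gives $\Tr(ab)$, and $\Tr(ab)=\Tr(ba)$. \qed

\medskip
The freedom to choose the meridian system has three consequences.
\begin{enumerate}
\item[(F1)] $F'(H,\Gamma)$ is invariant under orientation preserving diffeomorphisms, and in particular under isotopies of $\Gamma$.
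\item[(F2)] $F'(H,\Gamma)$ is unchanged by cutting along a non-separating disc $D\subset H$. To see this, include $\partial D$ in the meridian system.
\item[(F3)] Suppose that the boundary of a disc in $\partial H$ crosses $\Gamma$. Then $F'(H,\Gamma)$ depends on the part of $\Gamma$ in this disc only through the morphism it represents, and does so linearly. To see this, choose a meridian system missing the disc and apply \eqref{E:sphere}.
\end{enumerate}

\section{Invariants of 3-manifolds}\label{S:3man}

\subsection{Cancelling red circles}
Let $c=\{c_1,\dots,c_n\}$ be disjoint circles in the boundary of a handlebody $H$. We write $H[c]$ for the result of attaching 2-handles along them. A graph in $\partial H\setminus c$ is also a graph on $\partial H[c]$. We say that $c$ \emph{has dual discs} if for each $i$ there is a properly embedded disc $D_i\subset H$ whose boundary crosses $c_i$ transversely in one point and misses the other $c_j$. These discs may meet each other and any blue graph.

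\begin{lemma}\label{L:cancel}
Suppose that a single circle $c\subset\partial H\setminus\Gamma$ has a dual disc $D$, and let $\Gamma_c$ be obtained from the blue graph $\Gamma$ by making $c$ blue. Then $H[c]$ is a handlebody and $F'(H,\Gamma_c)=F'(H[c],\Gamma)$.
\end{lemma}
\begin{proof}
After an isotopy of $\Gamma$ in $\partial H\setminus c$, we may assume that the finger has already been pulled. Move $D$, keeping it dual to $c$, so that $\partial D$ is transverse to $\Gamma_c$ and meets $\Gamma$. Let $V$ be a thin regular neighborhood of $D\cup c$ in $H$, widened at one place to contain the coupon $\dd_P$. Then $V$ is a solid torus attached to the rest of $H$ along a disc, and $T=V\cap\partial H$ is a one-holed torus. The graph $\Gamma\cap T$ consists of the fingertip and of some short arcs crossing $\partial D$.

Cutting $V$ along $D$ and attaching a 2-handle along $c$ both turn $V$ into a ball and $T$ into a disc. Hence $H[c]$ is identified with the handlebody $\cut_D(H)$ by a diffeomorphism which is the identity outside these balls.

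Now cut $\Gamma_c$ along $\partial D$. Choose the coorientation and the base point so that the object read along $\partial D$ is $X\otimes G^*$, where the last factor comes from $c$ and $X\in\I$ comes from the short arcs. In the disc obtained from $T$, the strand $c$ runs from the coupon $y_i$, through $\dd_P$, to the coupon $x_i$. The strands of $X$ enter at $y_i$ and leave at $x_i$, and $P$ passes through $\dd_P$ on the right of $c$. Summed over $i$, this is the diagram \eqref{E:EX} of $E_X(\dd_P)$.

By Lemma \ref{L:chrom} and (F3), we may replace this diagram by parallel strands. They join the points of $\Gamma\cap\partial T$ in the same pairs as the arcs of $\Gamma\cap T$. Disjoint arcs in a disc are determined up to isotopy by their endpoints, so we have obtained $(H[c],\Gamma)$. The lemma follows from (F1) and (F2).
\end{proof}

\begin{corollary}\label{C:cancel}
If $c=\{c_1,\dots,c_n\}$ has dual discs, then $H[c]$ is a handlebody and $F'(H,C)=F'(H[c],\Gamma)$ for every resolution $C$ of $(\Gamma,c)$.
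\end{corollary}
\begin{proof}
Apply Lemma \ref{L:cancel} to the circle which was made blue last. The other circles, their dual discs and the earlier paths all miss it, so they survive the attachment of the 2-handle. Repeat.
\end{proof}

\subsection{Proof of Theorem \ref{T:flip}}
Thicken the Heegaard surface, so that
$$M=H_\alpha\cup(\Sigma\times[0,1])\cup H_\beta$$
with $H_\alpha$ attached along $\Sigma\times\{0\}$. We identify $H_\alpha$ with $H_\alpha\cup(\Sigma\times[0,1])$ and so draw $A$ on $\Sigma\times\{1\}$. Symmetrically, we draw $B$ on $\Sigma\times\{0\}$.

Let $\Delta\subset\Sigma$ be a small disc around the coupon $h$ of $A$. It misses $\beta$, and $A$ meets it only in this coupon and its two legs, entering at $p\in\partial\Delta$ and leaving at $q\in\partial\Delta$. By (F1) we may move $B$, together with $\alpha$, by an isotopy of $\Sigma$. We can therefore assume that $\Delta$ is also such a disc for $B$ and $\alpha$, with $B$ entering at $q$ and leaving at $p$.

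Let $\Sigma_0$ be the closure of $\Sigma\setminus\Delta$, and consider the handlebody
$$W=\Sigma_0\times[0,1]\subset M.$$
Define a blue graph $C$ on $\partial W$ as follows. It agrees with $A$ on the top $\Sigma_0\times\{1\}$ and with $B$ on the bottom $\Sigma_0\times\{0\}$. The loose ends are joined by the $G$-colored segments $\{p,q\}\times[0,1]$, one of which carries a coupon $h$. We claim that
\begin{equation}\label{E:half}
F'(W,C)=F'(H_\alpha,A).
\end{equation}

Let $C_A$ be obtained from $C$ by undoing the resolution $B$, so that only an arc of $\OG$ remains on the bottom. Then $C$ is a resolution of $(C_A,\alpha\times\{0\})$. Since $\Sigma_0\setminus\alpha$ is connected, for each $i$ there is a properly embedded arc $a_i\subset\Sigma_0$ which crosses $\alpha_i$ once and misses the other $\alpha_j$. The discs $a_i\times[0,1]$ are dual to $\alpha\times\{0\}$. Corollary \ref{C:cancel} gives
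$$F'(W,C)=F'(W[\alpha\times\{0\}],C_A).$$

We may take the 2-handles to be thickened meridian discs of $H_\alpha$. What remains of $H_\alpha\cup(\Sigma\times[0,1])$ outside $W[\alpha\times\{0\}]$ is then a ball, namely the 0-handle of $H_\alpha$ together with $\Delta\times[0,1]$. This ball meets the boundary in the disc $\Delta\times\{1\}$. So $W[\alpha\times\{0\}]$ is diffeomorphic to $H_\alpha\cup(\Sigma\times[0,1])$ by a map which is the identity on $\Sigma_0\times\{1\}$. On $\Sigma_0\times\{1\}$ the graphs $C_A$ and $A$ coincide. In the complementary disc, each of them is a single $G$-colored arc from $p$ to $q$ carrying the coupon $h$. Hence they are isotopic, which proves \eqref{E:half}.

The construction of $(W,C)$ is symmetric in the two handlebodies. The same argument, with the top and the bottom interchanged, gives $F'(W,C)=F'(H_\beta,B)$. \qed

\subsection{Proof of Theorem \ref{T:main}}
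Fix the splitting, the system $\alpha$ and one resolution $B$. Theorem \ref{T:flip} says that $F'(H_\alpha,A)=F'(H_\beta,B)$ for every choice of $\beta$, of the position of $\OG$, and of $A$. So $F'(H_\alpha,A)$ depends only on the splitting. By (F1), it is invariant under orientation preserving diffeomorphisms of splittings.

The Reidemeister--Singer theorem \cite{Re,Si} states that any two Heegaard splittings of $M$ become isotopic after finitely many stabilizations. It therefore remains to consider one stabilization $M=H'_\alpha\cup H'_\beta$, which we perform in a small ball missing $A$. Here $H'_\alpha$ is $H_\alpha$ with a trivial 1-handle attached. A meridian system of $H'_\beta$ is $\beta\cup\{c\}$, where $c$ runs once over this handle. The cocore of the handle is a disc dual to $c$, and $(H'_\alpha[c],A)$ is diffeomorphic to $(H_\alpha,A)$. Starting from $A$ and making $c$ blue gives a resolution $A'$ of $(\OG,\beta\cup\{c\})$. By Lemma \ref{L:cancel},
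$$F'(H'_\alpha,A')=F'(H'_\alpha[c],A)=F'(H_\alpha,A).$$
This proves the theorem. \qed

\section{General bichrome graphs}\label{S:gen}
For completeness we recover Theorems 2.1 and 2.3 of \cite{CGPT}, which concern arbitrary graphs on disjoint unions of handlebodies. Extend $F'$ multiplicatively to such unions, with a blue graph on each component. Then (F2) also holds for a separating disc whose boundary meets the graph. Indeed, cutting along a meridian system disjoint from the disc reduces this to \eqref{E:sphere} and the identity $\mt_P(xy)=\sum_i\mt_P(xy_i)\,\mt_P(x_iy)$. The extension of $F'$ to graphs with red circles is given by the next theorem.

\begin{theorem}
Let $\Gamma$ be a blue graph on $\partial H$ and let $\beta=\{\beta_1,\dots,\beta_n\}$ be any disjoint circles in $\partial H\setminus\Gamma$. Then $F'(H,A)$ is the same for all resolutions $A$ of $(\Gamma,\beta)$.
\end{theorem}
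\begin{proof}
Let $A$ and $A'$ be two resolutions. Away from the fingers of both, choose a point $p_0$ just beside an edge of $\Gamma$, and short arcs $s_i$ crossing $\beta_i$ once. Call the endpoints of these arcs $p_1,\dots,p_{2n}$. Take a ball in $H$ which meets $\partial H$ in a disc containing $p_0$ and all the $s_i$, and identify it with a round ball.

Remove from $H$ a thin neighborhood of the radii ending at $p_0,\dots,p_{2n}$. The result $W$ is a handlebody, being the boundary connected sum of $H$ with a thickened planar surface. Let $c=\{c_1,\dots,c_{2n}\}$ be the meridians of the radii ending at $p_1,\dots,p_{2n}$, so that $W[c]\cong H$. The cones over the arcs $s_i$ give dual discs for $\beta$ in $W$. The cones over arcs from $p_0$ to the $p_j$ give dual discs for $c$.

Pull a finger of $\Gamma$ through the opening at $p_0$, and make the circles $c$ blue using paths on the wall of the cavity. This turns $\Gamma$ into a graph $\Gamma^+$. The same operation turns $A$ into a graph $A^+$, which is a resolution both of $(A,c)$ and of $(\Gamma^+,\beta)$. By Corollary \ref{C:cancel},
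$$F'(H,A)=F'(W[c],A)=F'(W,A^+)=F'(W[\beta],\Gamma^+).$$
The same equalities hold for $A'$, with the same last term.
\end{proof}

\end{document}
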